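# Turnpike thresholds for weakly dissipative mean field games: one-sided conditions and sharpness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cecchin, Conforti, Durmus and Eichinger proved an exponential turnpike theorem for mean field games on $\mathbb R^d$ whose coupling has a small Lipschitz constant in the measure. We show that only the failure of Lasry–Lions monotonicity has to be small. We also obtain a threshold that is linear, instead of quadratic, in the mixing rate, and that has the optimal Arrhenius exponent for a double well. For gradient drifts and quadratic control cost we determine the exact threshold. As an application, we prove the global exponential turnpike property for the Kuramoto game in its whole subcritical regime.

## 1. Introduction

We study the system
$$
\begin{cases}
\partial_t\varphi+\frac12 a:\nabla^2\varphi+H(x,\nabla\varphi)+F(\mu_t,x)=0,\\[2pt]
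\partial_t\mu=\frac12\nabla^2:(a\mu)-\nabla\cdot\big(\partial_pH(x,\nabla\varphi)\,\mu\big)
\end{cases}
\tag{1.1}
$$
on $(0,T)\times\mathbb R^d$. Here $H(x,p)=\min_u\{L(x,u)+(b(x)+u)\cdot p\}$, the cost $L$ is $\rho$-strongly convex in $u$, and $b$ is dissipative only at large distances. The *exponential turnpike property* says that every solution is within $O(e^{-\omega t}+e^{-\omega(T-t)})$ of one stationary solution.

### Known results

The best result I know in this setting is [1, Theorem 2]. It treats three regularity regimes. In the first, it assumes
$$
\|F(\mu,\cdot)-F(\nu,\cdot)\|_{\rm Lip}\le\theta\,W_1(\mu,\nu),\qquad \theta<\rho c^2\lambda^2, \tag{1.2}
$$
where $c^{-1}e^{-\lambda t}$ is an explicit $W_1$-contraction bound for the optimally controlled dynamics. The other two regimes also require a small Lipschitz constant.

Other global turnpike theorems rest on monotonicity. They cover:

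- Lasry–Lions monotone couplings on the torus [2, 3];
- mildly non-monotone local couplings on the torus [4];
- monotone couplings on $\mathbb R^d$, with fractional diffusion and a globally Lipschitz Hamiltonian [5];
- displacement monotone data [6, 7].

Local turnpike theorems near a linearly stable stationary state are proved in [8, 9]. For discounted potential games on the torus, Höfer [10] proves qualitative convergence to stationary equilibria. He also gives a uniqueness criterion that covers the subcritical Kuramoto game of [12]. See [11] for further work on discounted games.

### What is new

1. **A one-sided condition with a larger threshold** (Theorems 1 and 2). Condition (1.2) can be replaced by
$$
\int\big(F(\mu,\cdot)-F(\nu,\cdot)\big)\,d(\mu-\nu)\ge-\theta\,W_1(\mu,\nu)^2,\qquad
\theta<\rho\max\Big\{c^2\lambda^2,\ \frac{\sigma_0^2\,\lambda}{4\Sigma\log(2/c)}\Big\}.
$$
Here $\sigma_0^2$ is the ellipticity constant and $\Sigma$ is an explicit variance bound. The Lipschitz constant of $F$ in the measure may be arbitrarily large. The result contains all three regimes of [1, Theorem 2], as well as monotone couplings of any size.

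2. **The optimal exponent** (Corollary 4). For a double well at temperature $\varepsilon$, the condition of [1] requires $\theta\le e^{-(2+o(1))/\varepsilon}$. Ours allows $\theta=e^{-(1/4+o(1))/\varepsilon}$, and the exponent $1/4$ cannot be improved.

3. **The exact threshold in the gradient case** (Theorem 3). It is given by a symmetrized Fisher information. For the Kuramoto game it yields the global turnpike property up to the bifurcation point (Corollary 5).

4. **Turnpike estimates for Hessians with non-constant diffusion** (Corollary 6). The proof of the corresponding estimate in [1] assumes constant diffusion.

We use the Lasry–Lions duality inequality [13] and coupling by reflection [14, 15, 1]. The idea of combining duality with linear decay estimates and then iterating comes from [3, 4, 5]. Local couplings, jump noise and costs of quadratic growth in $x$ are not treated here.

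## 2. Setting and results

Write $\langle f,\mu\rangle=\int f\,d\mu$ and $F(\mu)=F(\mu,\cdot)$. Set
$$
{\rm TV}(\mu,\nu)=\sup_A|\mu(A)-\nu(A)|,\qquad \mathsf D=W_1+{\rm TV},\qquad [f]=\sup_{x,y}\frac{|f(x)-f(y)|}{1+|x-y|}.
$$
Taking $f_1(x)=\inf_y\{f(y)+[f]|x-y|\}$ gives a decomposition
$$
f=f_1+f_0,\qquad \|f_1\|_{\rm Lip}\le[f],\qquad 0\le f_0\le[f]. \tag{2.1}
$$
In particular $|\langle f,\mu-\nu\rangle|\le[f]\,\mathsf D(\mu,\nu)$.

### Assumptions

The following hold throughout. None of the constants is assumed small.

**(H1)** $a=\sigma_0^2I+\bar\sigma\bar\sigma^\top\le\bar aI$, with $\sigma_0>0$ and $\bar\sigma$ Lipschitz. The drift $b$ is locally Lipschitz, has polynomial growth, and satisfies
$$
(b(x)-b(y))\cdot(x-y)+\tfrac12\|\bar\sigma(x)-\bar\sigma(y)\|_{\rm Fr}^2\le-\kappa(|x-y|)\,|x-y|^2 .
$$
The function $\kappa$ is continuous and bounded below on $(0,\infty)$, and $\liminf_{r\to\infty}\kappa(r)>0$.

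**(H2)** $L$ is locally Lipschitz, and is $C^1$ and $\rho$-strongly convex in $u$. Also $|\partial_uL(x,0)|\le\ell_u$.

**(H3)** For $\mu\in\mathcal P_1(\mathbb R^d)$, the function $F(\mu)$ is locally Hölder, and
$$
|L(x,u)+F(\mu,x)-L(y,u)-F(\mu,y)|\le\ell_1|x-y|+\ell_0 .
$$

**(H4)** $[F(\mu)-F(\nu)]\le L_F\,\mathsf D(\mu,\nu)$.

Each regime of [1] satisfies (H1)–(H4). In its third regime, local Hölder continuity of $F(\mu)$ is implicit, since classical solutions are used.

By (H2), the minimizer $w(x,p)$ in the definition of $H$ is continuous and $\rho^{-1}$-Lipschitz in $p$. Moreover $|w(x,p)|\le(|p|+\ell_u)/\rho$ and $\partial_pH=b+w$.

A *feedback* is a bounded continuous field $u_t(x)$ on an open time interval. Let $P^u_{s,t}$ be the transition kernel of the diffusion with generator
$$\mathcal L^u=\tfrac12a:\nabla^2+(b+u)\cdot\nabla .$$
This diffusion is weakly well posed by Girsanov's theorem. By (H1), for each $q\ge1$ we have $\mathbb E_x|X_t|^q\le C_q(1+|x|^q)$, uniformly in time and over controls with a given bound.

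A *solution* of (1.1) is a pair $(\varphi,\mu)$ such that:

- $\varphi\in C([0,T]\times\mathbb R^d)\cap C^{1,2}((0,T)\times\mathbb R^d)$ solves the first equation, and $\sup_t\|\varphi_t\|_{\rm Lip}<\infty$;
- $\mu_0\in\mathcal P_1$ and $\mu_t=\mu_0P^u_{0,t}$, where $u_t=w(\cdot,\nabla\varphi_t)$.

We impose no structure on $\varphi_T$, so it may depend on $\mu_T$ in any way. For a bounded terminal cost that is not Lipschitz, apply our results on $[0,T-1]$, where the value function is Lipschitz [1, Corollary 4.3].

An *ergodic solution* is a triple $(\bar\eta,\bar\varphi,\bar\mu)$ with $\bar\varphi(0)=0$ such that $(\bar\varphi+\bar\eta t,\bar\mu)$ solves (1.1). For such a triple put
$$
\bar u=w(\cdot,\nabla\bar\varphi),\qquad \mathcal M(\mu)=\langle F(\mu)-F(\bar\mu),\mu-\bar\mu\rangle .
$$

### Constants

For $U\ge0$ let $\kappa_U(r)=\kappa(r)-2U/r$. As in [14] and [1, §3.1], define
$$
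R_0=\inf\{R\ge0:\inf_{r\ge R}\kappa_U(r)\ge0\},\qquad
R_1=\inf\{R\ge R_0:R(R-R_0)\inf_{r\ge R}\kappa_U(r)\ge4\sigma_0^2\},
$$
$$
\phi(r)=\exp\Big(-\frac1{2\sigma_0^2}\int_0^rs\,\kappa_U^-(s)\,ds\Big),\qquad
c_U=\frac{\phi(R_0)}2,\qquad
\lambda_U=\sigma_0^2\Big(\int_0^{R_1}\!\!\int_0^r\frac{\phi(s)}{\phi(r)}\,ds\,dr\Big)^{-1}.
$$
By [1, Proposition 3.2], $c_U$ and $\lambda_U$ are nonincreasing in $U$. The same proposition gives a concave function $f_U$, with $f_U(0)=0$ and $f_U'$ absolutely continuous, such that
$$
c_U\le f_U'\le1,\qquad 2\sigma_0^2f_U''-r\kappa_Uf_U'\le-\lambda_Uf_U\quad\text{a.e.} \tag{2.2}
$$
Put
$$
k_1^U(t)=\frac{e^{-\lambda_Ut}}{c_U},\qquad
k_0^U(t)=\frac1{c_U\sigma_0}\begin{cases}(2\pi t)^{-1/2},&t\le 1/(2\lambda_U),\\ (e\lambda_U/\pi)^{1/2}e^{-\lambda_Ut},&t>1/(2\lambda_U),\end{cases}
$$
and $k^U=k_0^U+k_1^U$. We drop the index $U$ when it is clear.

Let $\Gamma=1/(c_0\lambda_0)$. If $\kappa$ is nondecreasing, let $\Gamma$ instead be the smaller of this number and
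$$
\frac1{2\sigma_0^2}\int_0^\infty s\exp\Big(-\frac1{2\sigma_0^2}\int_0^sz\kappa(z)\,dz\Big)ds. \tag{2.3}
$$
The a priori bounds on gradients and controls will be
$$
M_*=\ell_1\Gamma+\frac{2\ell_0}{c_0\sigma_0\sqrt{\pi\lambda_0}},\qquad U_*=\frac{M_*+\ell_u}\rho .
$$

Finally, choose $m_U>0$ and $A_U\ge0$ with $r^2\kappa_U(r)\ge m_Ur^2-A_U$ for all $r>0$. Set
$$
\Sigma_U=\frac{A_U+d\bar a}{m_U},\qquad t_U=\frac{\log(2/c_U)}{\lambda_U},
$$
$$
\Lambda_1(U)=\min\Big\{\frac1{c_U\lambda_U},\ \frac{2\sqrt{\Sigma_Ut_U}}{\sigma_0}\Big\},\qquad
\Lambda_0(U)=\min\Big\{\frac2{c_U\sigma_0\sqrt{\pi\lambda_U}},\ \frac{\sqrt{t_U}}{\sigma_0}\Big(\frac12+\frac{\sqrt{\Sigma_U\lambda_U}}{\sigma_0}\Big)\Big\}.
$$
The first entries of these two minima equal $\int_0^\infty k_1^U$ and $\int_0^\infty k_0^U$.

### The general theorem

We say that $F$ is *dynamically monotone* at an ergodic solution if the following holds.

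**(DM)** There are $U>U_*$ and $\vartheta\in[0,1)$ such that, for every $S>0$ and every feedback with $|u|\le U$, the flow $\nu_t=\bar\mu P^u_{0,t}$ satisfies
$$
\int_0^S\mathcal M(\nu_t)\,dt\ \ge\ -\vartheta\,\frac\rho2\int_0^S\langle|u_t-\bar u|^2,\nu_t+\bar\mu\rangle\,dt .
$$

**Theorem 1.**

(a) An ergodic solution exists.

(b) Suppose (DM) holds at some ergodic solution. Then it is the only ergodic solution. Moreover, there are $C,\omega>0$, and for each $\ell_T$ a time $\tau$, such that every solution with $\|\varphi_T\|_{\rm Lip}\le\ell_T$ satisfies
$$
W_1(\mu_t,\bar\mu)+{\rm TV}(\mu_t,\bar\mu)+\|\varphi_t-\bar\varphi\|_{\rm Lip}
\le C\Big(W_1(\mu_0,\bar\mu)\,e^{-\omega t}+e^{-\omega(T-\tau-t)}\Big) \tag{2.4}
$$
for $1\le t\le T-\tau$. The bound on the first term holds for all $t\in[0,T-\tau]$. So does the bound on the third term, if (H4) holds with $W_1$ in place of $\mathsf D$. The constants $C,\omega$ do not depend on $T$, $\mu_0$ or $\ell_T$.

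The next two theorems give checkable conditions for (DM).

**Theorem 2.** Suppose that, at some ergodic solution and for all $\mu\in\mathcal P_1$,
$$
\mathcal M(\mu)\ge-\theta_1W_1(\mu,\bar\mu)^2-\theta_2W_1(\mu,\bar\mu)\,{\rm TV}(\mu,\bar\mu)-\theta_3{\rm TV}(\mu,\bar\mu)^2, \tag{2.5}
$$
with $\theta_i\ge0$. Let $K=\theta_1\Lambda_1^2+\theta_2\Lambda_1\Lambda_0+\theta_3\Lambda_0^2$, a function of $U$. Then (DM) holds under either of these conditions:

(i) $K(U)<\rho$ for some $U>U_*$;

(ii) $K(\|\bar u\|_\infty)<\rho/2$.

Each of the three smallness hypotheses of [1, Theorem 2] implies (2.5) and (i).

### The gradient case

The *gradient case* is $b=-\nabla V$, $a=2\varepsilon I$, $L=\frac\rho2|u|^2$. A state cost can be included in $F$. For $\mu=h\bar\mu$ with $h\in H^1(\bar\mu)$, define the symmetrized Fisher information
$$
\mathcal J(\mu)=\int_{\{h>0\}}|\nabla\log h|^2\,d(\mu+\bar\mu).
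$$
Set $\mathcal J(\mu)=\infty$ for all other $\mu$.

**Theorem 3.** In the gradient case, fix an ergodic solution and write $\bar F=F(\bar\mu)$.

(a) If $\mathcal M\ge-\vartheta\frac{\rho\varepsilon^2}2\mathcal J$ for some $\vartheta\in(0,1)$, then (DM) holds.

(b) Let $Q:\mathcal P_1\to[0,\infty)$ be $\mathsf D$-continuous with $Q(\bar\mu)=0$, and put
$$
\theta_Q=\frac{\rho\varepsilon^2}2\inf_{Q(\mu)>0}\frac{\mathcal J(\mu)}{Q(\mu)} .
$$
Consider all couplings that satisfy (H3)–(H4), equal $\bar F$ at $\bar\mu$, and obey $\mathcal M\ge-\theta Q$. If $\theta<\theta_Q$, the conclusions of Theorem 1(b) hold for all of them. If $\theta>\theta_Q$, one of them has two ergodic solutions.

(c) If $Q=W_1(\cdot,\bar\mu)^2$ and $\theta>2\theta_Q$, the counterexample can be chosen so that $\|F(\mu)-F(\nu)\|_{\rm Lip}\le\theta W_1(\mu,\nu)$ for all $\mu,\nu$.

Thus $\theta_Q$ is the exact threshold for one-sided conditions at $\bar\mu$. It is within a factor $2$ of the threshold for the Lipschitz condition in (1.2).

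### Consequences

**Corollary 4 (double well).** Let $d=1$, $V=(x^2-1)^2/4$, $b=-V'$, $a=2\varepsilon$ and $L=u^2/2$. Let $\theta^*(\varepsilon)$ be the supremum of those $\theta$ for which the conclusions of Theorem 1(b) hold for every $F$ with
$$\|F(\mu)\|_{\rm Lip}\le\theta,\qquad \|F(\mu)-F(\nu)\|_{\rm Lip}\le\theta W_1(\mu,\nu).$$
Then $\varepsilon\log\theta^*(\varepsilon)\to-1/4$ as $\varepsilon\to0$, and Theorem 2(i) attains this exponent. The hypothesis of [1, Theorem 2(1)] forces $\theta\le e^{-(2+o(1))/\varepsilon}$.

**Corollary 5 (Kuramoto game).** On $\mathbb R/2\pi\mathbb Z$, let $b=0$, $a=2\varepsilon$, $L=\frac\rho2u^2$ and $F(\mu,x)=-\theta\int\cos(x-y)\,\mu(dy)$. If $\theta<2\rho\varepsilon^2$, every solution satisfies (2.4) with $\bar\mu$ uniform. If $\theta>2\rho\varepsilon^2$, this fails.

**Corollary 6 (Hessians).** In Theorem 1(b), suppose also that:

- $b$ is Lipschitz and $\ell_0=0$;
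- $\partial_uL$ is Lipschitz in $x$, uniformly in $u$;
- $\|F(\mu)-F(\nu)\|_{\rm Lip}\le L_FW_1(\mu,\nu)$.

Then, after enlarging $C$, the right side of (2.4) also bounds $\|\nabla^2\varphi_t-\nabla^2\bar\varphi\|_\infty$ for $0<t\le T-\tau-2$.

## 3. Linear estimates

The first lemma is the controlled coupling by reflection of [15] and [1, Proposition 3.6]. The function $\Theta$ in its proof is in the spirit of [16].

**Lemma 3.1.** Let $u$ be a smooth feedback with $|u|\le U$, and let $\alpha$ be a bounded progressive process. Suppose
$$
dX=(b(X)+u_t(X)+\alpha_t)\,dt+\sigma_0\,dB^1+\bar\sigma(X)\,dB^2,\qquad X_0=x,
$$
where $B^1,B^2$ are independent Brownian motions. For each $y$ there is a process $X'$ started at $y$ that solves the same equation, with the same $\alpha$ and another Brownian pair, such that
$$
\mathbb E|X_t-X'_t|\le k_1^U(t)|x-y|,\qquad \mathbb P(X_t\ne X'_t)\le k_0^U(t)|x-y| .
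$$
If $u=0$, then also $\int_0^\infty\mathbb E|X_t-X_t'|\,dt\le\Gamma|x-y|$.

*Proof.* Let $r=|X-X'|$ and $\mathbf e=(X-X')/r$. Drive $X'$ by $(I-2\mathbf e\mathbf e^\top)dB^1$ and $dB^2$ until the processes meet, and set $X'=X$ afterwards. The control $\alpha$ cancels in $X-X'$. Before the meeting time, Itô's formula and (H1) give
$$dr\le-r\kappa_U(r)\,dt+dN,$$
where $N$ is a martingale with $d\langle N\rangle\ge4\sigma_0^2dt$. By concavity and (2.2),
$$
df_U(r)\le-\lambda f_U(r)\,dt+f_U'(r)\,dN .
$$
Hence $\mathbb Ef_U(r_t)\le e^{-\lambda t}r_0$, which gives the first bound.

The martingale $\int f_U'\,dN$ has bracket at least $4c^2\sigma_0^2t$ before the meeting time. A time change and the reflection principle give
$$\mathbb P(r_t>0)\le \frac{f_U(r_0)}{c\sigma_0\sqrt{2\pi t}}.$$
For $t>1/(2\lambda)$, apply this conditionally on $[t-1/(2\lambda),t]$. This proves the second bound.

The last claim with $\Gamma=1/(c_0\lambda_0)$ follows by integration. If $\kappa$ is nondecreasing, define $\Theta(0)=0$ and
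$$
\Theta'(r)=\frac1{2\sigma_0^2}\int_r^\infty s\exp\Big(-\frac1{2\sigma_0^2}\int_r^sz\kappa(z)\,dz\Big)ds .
$$
Then $2\sigma_0^2\Theta''-r\kappa\Theta'=-r$. Using $\kappa(r)\le\kappa(s)$ under the integral gives $\kappa\Theta'\le1$, so $\Theta$ is concave. Itô's formula yields $\mathbb E\int_0^\infty r_t\,dt\le\Theta(r_0)\le\Theta'(0)r_0$, and $\Theta'(0)$ is (2.3). ∎

We will use Girsanov's bound on relative entropy:
$$
{\rm Ent}\big(\delta_xP^{u'}_{s,t}\,\big|\,\delta_xP^u_{s,t}\big)\le\frac1{2\sigma_0^2}\int_s^t\langle|u_r-u_r'|^2,\delta_xP^{u'}_{s,r}\rangle\,dr. \tag{3.1}
$$

**Lemma 3.2.** Let $u,u'$ be feedbacks with $|u|\le U$. Write $\mathsf d_1=W_1$ and $\mathsf d_0={\rm TV}$. For $i=0,1$ and $\mu,\nu\in\mathcal P_1$,
$$
\mathsf d_i(\mu P^u_{s,t},\nu P^u_{s,t})\le k_i^U(t-s)\,W_1(\mu,\nu), \tag{3.2}
$$
$$
\mathsf d_i(\mu P^{u'}_{s,t},\mu P^u_{s,t})\le\int_s^tk_i^U(t-r)\,\langle|u_r-u'_r|,\mu P^{u'}_{s,r}\rangle\,dr. \tag{3.3}
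$$

*Proof.* Suppose first that $u$ is smooth. Then (3.2) follows from Lemma 3.1 with $\alpha=0$.

For bounded Lipschitz $f$, the function $P^u_{r,t}f$ is a classical solution of the backward equation. By (3.2), its gradient is bounded both by $k_1(t-r)\|f\|_{\rm Lip}$ and by $k_0(t-r)\operatorname{osc}f$. Itô's formula gives
$$
\langle f,\mu P^{u'}_{s,t}-\mu P^u_{s,t}\rangle=\int_s^t\big\langle(u_r'-u_r)\cdot\nabla P^u_{r,t}f,\ \mu P^{u'}_{s,r}\big\rangle\,dr .
$$
Bounded Lipschitz test functions determine both distances, so (3.3) follows.

For general $u$, take mollifications $u^n\to u$ pointwise with $|u^n|\le U$. By (3.1) and Pinsker's inequality, $\mu P^{u^n}_{s,t}\to\mu P^u_{s,t}$ in total variation. Both estimates pass to the limit. ∎

Combining (3.2) with (2.1), and with the fact that Markov kernels contract TV, we get
$$
\|P^u_{s,t}f\|_{\rm Lip}\le k(t-s)[f],\qquad \mathsf D(\mu P^u_{s,t},\nu P^u_{s,t})\le Ce^{-\lambda(t-s)}\mathsf D(\mu,\nu). \tag{3.4}
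$$

The next lemma bounds the displacement of a flow by the energy spent on it. It is the source of the improved threshold. The block argument is in the spirit of Marton [19].

**Lemma 3.3.** Let $u,u'$ be feedbacks with $|u|\le U$. Put $\nu_t=\nu_0P^u_{0,t}$ and $\nu'_t=\nu_0P^{u'}_{0,t}$. Then for $i=0,1$,
$$
\int_0^S\mathsf d_i(\nu_t,\nu'_t)^2\,dt\le\Lambda_i(U)^2\,\mathcal E,\qquad\text{where}\quad \mathcal E=\int_0^S\langle|u_t-u_t'|^2,\nu'_t\rangle\,dt .
$$

*Proof.* The bounds with the constants $\int_0^\infty k_i$ follow from (3.3), Jensen's inequality and Young's convolution inequality. It remains to prove the bounds with the second entries of the minima.

*A transport inequality.* Following [17], let $X,X'$ be independent $\mathcal L^u$-diffusions started from the same point, and let $M_n(t)=\mathbb E|X_t-X'_t|^{2n}$. Itô's formula gives
$$
M_n'\le-2n\,m_UM_n+2n\big(A_U+\bar a(d+2n-2)\big)M_{n-1},\qquad M_n(0)=0.
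$$
Since $A_U+\bar a(d+2n-2)\le(2n-1)m_U\Sigma_U$, induction gives $M_n\le(2n-1)!!\,\Sigma_U^n$. For $1$-Lipschitz $f$, Jensen's inequality and symmetry then give
$$
\mathbb E\,e^{\xi(f(X_t)-\mathbb Ef(X_t))}\le\mathbb E\cosh(\xi|X_t-X'_t|)\le e^{\Sigma_U\xi^2/2}.
$$
By the variational formula for entropy (see [18]), it follows that for all $\pi,x,s,t$,
$$
W_1(\pi,\delta_xP^u_{s,t})^2\le2\Sigma_U\,{\rm Ent}(\pi\,|\,\delta_xP^u_{s,t}). \tag{3.5}
$$

*Blocks of length $t_U$.* Let $s=(t-t_U)^+$ and $E(t)^2=\int_s^t\langle|u_r-u'_r|^2,\nu'_r\rangle\,dr$. Then $\|E\|_{L^2(0,S)}^2\le t_U\mathcal E$. Combine (3.1) with (3.5), and with Pinsker's inequality, and integrate against $\nu_s'$. This gives
$$
W_1(\nu_t',\nu'_sP^u_{s,t})\le\frac{\sqrt{\Sigma_U}}{\sigma_0}E(t),\qquad {\rm TV}(\nu_t',\nu'_sP^u_{s,t})\le\frac{E(t)}{2\sigma_0}.
$$
We have $k_1(t_U)=\frac12$ and $k_0(t_U)\le\sqrt\lambda/(2\sigma_0)$. So (3.2) yields
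$$
W_1(\nu_t,\nu_t')\le\tfrac12W_1(\nu_s,\nu_s')+\frac{\sqrt{\Sigma_U}}{\sigma_0}E(t),\qquad
{\rm TV}(\nu_t,\nu_t')\le\frac{\sqrt\lambda}{2\sigma_0}W_1(\nu_s,\nu'_s)+\frac{E(t)}{2\sigma_0}.
$$
For $t\le t_U$ the terms $W_1(\nu_s,\nu_s')$ vanish. Taking $L^2(0,S)$ norms in the first inequality gives
$$\|W_1(\nu_\cdot,\nu'_\cdot)\|_{L^2}\le2\sqrt{\Sigma_Ut_U\mathcal E}/\sigma_0.$$
Inserting this in the second gives the TV bound. ∎

## 4. Value functions and existence

Part (a) of the next lemma follows [1, Lemma 4.2], and part (b) follows [1, Lemma 4.8].

**Lemma 4.1.** Let $\varphi,\varphi'$ be classical solutions of the first equation of (1.1), uniformly Lipschitz in $x$, for given flows $\mu,\mu'$.

(a) We have $\|\varphi_t\|_{\rm Lip}\le M_*+k_1^0(T-t)\|\varphi_T\|_{\rm Lip}$. In particular, every ergodic solution satisfies $\|\bar\varphi\|_{\rm Lip}\le M_*$ and $|\bar u|\le U_*$.

(b) Suppose both gradients are bounded by $\rho U-\ell_u$ on $[r,t]\subset(0,T)$. Then
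$$
\|\varphi_r-\varphi_r'\|_{\rm Lip}\le k_1^U(t-r)\|\varphi_t-\varphi'_t\|_{\rm Lip}+\int_r^tk^U(q-r)\,[F(\mu_q)-F(\mu'_q)]\,dq .
$$

*Proof.* (a) Let $X$ be the optimal diffusion from $(t,x)$, and let $\alpha_s=w(X_s,\nabla\varphi_s(X_s))$. Let $X'$ be given by Lemma 3.1 with $u=0$, started at $y$. By Itô's formula, $\varphi_t(x)$ equals the expected cost of $(X,\alpha)$, while $\varphi_t(y)$ is at most that of $(X',\alpha)$. By (H3),
$$
\varphi_t(y)-\varphi_t(x)\le\int_t^T\big(\ell_1\mathbb E|X_s-X_s'|+\ell_0\mathbb P(X_s\ne X_s')\big)ds+\|\varphi_T\|_{\rm Lip}\,\mathbb E|X_T-X'_T| .
$$
Lemma 3.1 gives the claim. For an ergodic solution, let $T\to\infty$.

(b) The difference $\gamma=\varphi-\varphi'$ solves
$$
(\partial_t+\mathcal L^{\tilde u})\gamma+F(\mu_t)-F(\mu'_t)=0,\qquad \tilde u=\int_0^1w(\cdot,\nabla\varphi'+z\nabla\gamma)\,dz, \tag{4.1}
$$
and $|\tilde u|\le U$. By Itô's formula,
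$$\gamma_r=P^{\tilde u}_{r,t}\gamma_t+\int_r^tP^{\tilde u}_{r,q}\big(F(\mu_q)-F(\mu_q')\big)\,dq.$$
Now apply (3.2) and (3.4). ∎

**Proof of Theorem 1(a).** Fix $\mu$. We first solve the frozen equation
$$
\eta+\tfrac12a:\nabla^2\psi+H(x,\nabla\psi)+F(\mu,x)=0. \tag{4.2}
$$
Let $\psi_\beta$ be the value function of the problem with discount $\beta>0$, running cost $L+F(\mu)$ and controls $|\alpha|\le U_*$, in the weak formulation. The coupling in Lemma 4.1(a), applied to nearly optimal controls, gives $\|\psi_\beta\|_{\rm Lip}\le M_*$.

By dynamic programming and interior elliptic regularity [23], $\psi_\beta$ is a $C^2$ solution of its Bellman equation. Since $|w(\cdot,\nabla\psi_\beta)|\le U_*$, the constraint on the control does not change the Hamiltonian. So $\psi_\beta$ solves (4.2) with $-\beta\psi_\beta$ in place of $\eta$.

By (H3) and the moment bound, $\beta\psi_\beta(0)-F(\mu,0)$ is bounded uniformly in $\beta$ and $\mu$. Interior estimates let us pass to the limit in $\psi_\beta-\psi_\beta(0)$ along a sequence $\beta\to0$. We obtain an $M_*$-Lipschitz $C^2$ solution $\psi[\mu]$ of (4.2).

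The functions $a:\nabla^2\psi[\mu]$ are locally bounded uniformly in $\mu$. By interior $W^{2,p}$ estimates, the gradients $\nabla\psi[\mu]$ are locally equicontinuous. Lemma 4.1 with an arbitrarily long horizon shows that $\nabla\psi[\mu]$ is unique, and that
$$
\|\nabla\psi[\mu]-\nabla\psi[\mu']\|_\infty\le C\,\mathsf D(\mu,\mu').
$$

Now let $\mathcal K=\{u\in C(\mathbb R^d;\mathbb R^d):|u|\le U_*\}$, with the topology of locally uniform convergence. By (3.2), each $u\in\mathcal K$ has a unique invariant law $\mu^u\in\mathcal P_1$. Letting $t\to\infty$ in (3.3) gives
$$\mathsf D(\mu^u,\mu^{u'})\le C\langle|u-u'|,\mu^{u'}\rangle.$$
Hence $u\mapsto w(\cdot,\nabla\psi[\mu^u])$ is a continuous map of $\mathcal K$ into itself, with relatively compact image. The Schauder–Tychonoff theorem gives a fixed point, which defines an ergodic solution. ∎

## 5. Proof of Theorem 1(b)

Take $U,\vartheta$ from (DM). Since $\rho U-\ell_u>M_*$, Lemma 4.1(a) gives $\tau=\tau(\ell_T)\ge1$ such that
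$$\|\varphi_t\|_{\rm Lip}\le\rho U-\ell_u\qquad\text{for } t\le T':=T-\tau.$$
On this interval the optimal feedback satisfies $|u|\le U$. All kernels below are taken at level $U$. Constants $C$ do not depend on $T$, $\ell_T$ or the solution. Put
$$
v=u-\bar u,\qquad \mathsf m(t)=\mathsf D(\mu_t,\bar\mu),\qquad \mathsf g(t)=\|\varphi_t-\bar\varphi\|_{\rm Lip},\qquad y=\mathsf m+\mathsf g .
$$
The function $y$ is bounded on $[0,T']$. We have $\mathsf g\le2\rho U$ and $|v_t|\le\min\{2U,\mathsf g(t)/\rho\}$. For $0<s\le r\le t\le T'$, Lemmas 4.1(b) and 3.2 give
$$
\mathsf g(r)\le k_1(t-r)\,\mathsf g(t)+L_F\int_r^tk(q-r)\,\mathsf m(q)\,dq, \tag{5.1}
$$
$$
\mathsf m(r)\le Ce^{-\lambda(r-s)}\mathsf m(s)+\rho^{-1}\int_s^rk(r-q)\,\mathsf g(q)\,dq. \tag{5.2}
$$

**Step 1: duality.** Let $\gamma_t=\varphi_t-\bar\varphi-\bar\eta t$. Strong convexity of $L$ gives
$$
(b+u)\cdot\nabla\gamma+\tfrac\rho2|v|^2\le H(x,\nabla\varphi)-H(x,\nabla\bar\varphi)\le(b+\bar u)\cdot\nabla\gamma-\tfrac\rho2|v|^2 .
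$$
Therefore
$$
(\partial_t+\mathcal L^u)\gamma+F(\mu_t)-F(\bar\mu)\le-\tfrac\rho2|v|^2,\qquad
(\partial_t+\mathcal L^{\bar u})\gamma+F(\mu_t)-F(\bar\mu)\ge\tfrac\rho2|v|^2 .
$$
Apply Itô's formula along the diffusions with laws $\mu_r$ and $\bar\mu$, and subtract. The stochastic integrals are martingales because $\nabla\gamma$ and $a$ are bounded. Since $|\langle\gamma_r,\mu_r-\bar\mu\rangle|\le\mathsf g(r)\mathsf m(r)$, we obtain
$$
\int_s^t\Big(\frac\rho2\langle|v_r|^2,\mu_r+\bar\mu\rangle+\mathcal M(\mu_r)\Big)dr\le\mathsf g(s)\mathsf m(s)+\mathsf g(t)\mathsf m(t). \tag{5.3}
$$

**Step 2: an estimate on every subinterval.** We claim that there is $K_0\ge1$ such that
$$
\sup_{[s,t]}y+\|y\|_{L^2(s,t)}\le K_0\big(\mathsf m(s)+\mathsf g(t)\big)\qquad\text{for all }0<s\le t\le T'. \tag{5.4}
$$
Write $A=\mathsf m(s)+\mathsf g(t)$ and $Y=\sup_{[s,t]}y$. The right side of (5.3) is at most $AY$.

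Condition (DM) concerns flows that start at $\bar\mu$. We therefore restart the population there and keep the feedback: let $\nu_r=\bar\mu P^u_{s,r}$. By (3.4),
$$
\epsilon(r):=\mathsf D(\mu_r,\nu_r)\le Ce^{-\lambda(r-s)}\mathsf m(s).
$$
Thus $\int_s^t\epsilon\le CA$ and $\epsilon\le CY$. We have
$$
\mathcal M(\mu_r)-\mathcal M(\nu_r)=\langle F(\mu_r)-F(\nu_r),\mu_r-\bar\mu\rangle+\langle F(\nu_r)-F(\bar\mu),\mu_r-\nu_r\rangle .
$$
Using (H4) and the bound on $v$,
$$
|\mathcal M(\mu_r)-\mathcal M(\nu_r)|\le L_F\,\epsilon\,(2\mathsf m+\epsilon),\qquad
|\langle|v_r|^2,\mu_r-\nu_r\rangle|\le\frac{2U}\rho\,\mathsf g\,\epsilon .
$$
So replacing $\mu_r$ by $\nu_r$ in (5.3) changes the left side by at most $CAY$. Now (DM) gives
$$
(1-\vartheta)\frac\rho2\int_s^t\langle|v_r|^2,\nu_r+\bar\mu\rangle\,dr\le CAY .
$$
By Lemma 3.3, $\int_s^t\mathsf D(\nu_r,\bar\mu)^2dr\le CAY$. Since also $\int_s^t\epsilon^2\le CAY$, we get $\|\mathsf m\|_{L^2(s,t)}^2\le CAY$. Young's inequality in (5.1), together with $\mathsf g(t)^2\le AY$, gives the same bound for $\mathsf g$. Hence
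$$
\|y\|_{L^2(s,t)}^2\le CAY. \tag{5.5}
$$

Adding (5.1) and (5.2) gives
$$y(r)\le CA+C_1\int_s^tk(|r-q|)\,y(q)\,dq.$$
Choose $t_0>0$ with $2C_1\int_0^{t_0}k\le\frac12$. Since $k\in L^2(t_0,\infty)$, (5.5) gives
$$
Y\le CA+\tfrac12Y+C\sqrt{AY}.
$$
So $Y\le CA$. Together with (5.5), this proves (5.4).

**Step 3: exponential decay.** Let $\Delta_0=25K_0^4$. Suppose $\Delta\ge\Delta_0$ and $[r-\Delta,r+\Delta]\subset(0,T']$. By the $L^2$ bound in (5.4), there are $s'\in[r-\Delta,r]$ and $t'\in[r,r+\Delta]$ with
$$
y(s'),\ y(t')\le K_0\Delta^{-1/2}\big(\mathsf m(r-\Delta)+\mathsf g(r+\Delta)\big).
$$
The supremum bound in (5.4) on $[s',t']$ then gives
$$
y(r)\le\tfrac25\big(\mathsf m(r-\Delta)+\mathsf g(r+\Delta)\big). \tag{5.6}
$$

Suppose $t-s\ge\Delta_0$. Divide $[s,t]$ into $n$ equal intervals of length in $[\Delta_0,2\Delta_0]$, with endpoints $t_j$. Put $\xi_0=\mathsf m(s)$, $\xi_n=\mathsf g(t)$, and $\xi_j=y(t_j)$ for $0<j<n$. By (5.6),
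$$\xi_j\le\tfrac25(\xi_{j-1}+\xi_{j+1})\qquad(0<j<n).$$
The sequences $2^{\pm j}$ satisfy this relation with equality. The discrete maximum principle therefore gives $\xi_j\le2^{-j}\xi_0+2^{j-n}\xi_n$.

On $[t_j,t_{j+1}]$ we have $y\le K_0(\xi_j+\xi_{j+1})$ by (5.4). With $\omega=\log2/(2\Delta_0)$, this yields
$$
y(r)\le3K_0\big(\mathsf m(s)e^{-\omega(r-s)}+\mathsf g(t)e^{-\omega(t-r)}\big),\qquad 0<s\le r\le t\le T'. \tag{5.7}
$$
If $t-s<\Delta_0$, then (5.7) follows directly from (5.4).

**Step 4: the initial layer.** It remains to replace $\mathsf m(s)$ by $W_0:=W_1(\mu_0,\bar\mu)$. If $T'<1$, the assertions follow from $\mathsf g\le2\rho U$ and Lemma 3.2. So let $T'\ge1$.

For $\delta\in(0,1]$ put $N=\sup_{0<r\le\delta}\sqrt r\,\mathsf m(r)$. In the next two displays, $C$ does not depend on $\delta$. By (5.7), $\mathsf g(\delta)\le C(N\delta^{-1/2}+e^{-\omega T'})$. Then (5.1) with $t=\delta$ gives
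$$
\mathsf g(r)\le C\big(Nr^{-1/2}+e^{-\omega T'}\big),\qquad 0<r\le\delta .
$$
Since $k(r)\le Cr^{-1/2}$ on $(0,1]$, Lemma 3.2 gives
$$
\mathsf m(r)\le k(r)W_0+\rho^{-1}\int_0^rk(r-q)\,\mathsf g(q)\,dq\le C\big(r^{-1/2}W_0+N+e^{-\omega T'}\big).
$$
Hence $N\le C(W_0+\sqrt\delta N+e^{-\omega T'})$. Fix $\delta$ with $C\sqrt\delta\le\frac12$. Then $N\le C(W_0+e^{-\omega T'})$, and (5.7) with $s=\delta$ and $t=T'$ proves (2.4) on $[\delta,T']$.

For $r\le\delta$, Lemma 3.2 gives
$$W_1(\mu_r,\bar\mu)\le CW_0+C\int_0^r\mathsf g\le C(W_0+e^{-\omega T'}).$$
If (H4) holds with $W_1$, then $\mathsf m(q)$ in (5.1) can be replaced by $W_1(\mu_q,\bar\mu)$. This gives the same bound for $\mathsf g$ on $(0,\delta]$, and at $0$ by continuity of $\varphi$.

**Uniqueness.** Any other ergodic solution solves (1.1) for every $T$, with $\ell_T=M_*$. Apply (2.4) at $t=T/2$ and let $T\to\infty$. ∎

## 6. Proof of Theorem 2

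Let $u$ and $\nu$ be as in (DM). Put
$$
\mathcal E_1=\int_0^S\langle|u_t-\bar u|^2,\nu_t\rangle\,dt,\qquad \mathcal E_2=\int_0^S\langle|u_t-\bar u|^2,\bar\mu\rangle\,dt .
$$
Apply Lemma 3.3 to the pair $(\bar u,u)$ and to the pair $(u,\bar u)$. With (2.5) and the Cauchy–Schwarz inequality, this gives
$$
-\int_0^S\mathcal M(\nu_t)\,dt\le\min\{K(\bar U)\,\mathcal E_1,\ K(U)\,\mathcal E_2\}\qquad\text{for every }\bar U\ge\|\bar u\|_\infty .
$$
Under (i), take $\bar U=U$ and average the two bounds. This gives (DM) with $\vartheta=K(U)/\rho$. Under (ii), the first bound gives (DM) for every $U$, with $\vartheta=2K(\|\bar u\|_\infty)/\rho$.

**Comparison with [1].** Take $\kappa=\kappa_b$. The constants $C_{\bar\kappa},\lambda_{\bar\kappa}$ of [1] are our $c=c_U$ and $\lambda=\lambda_U$ at $U=\mathrm C^u$.

In regimes (1) and (2) we have $\ell_1=\mathrm C^L_x+\mathrm C^F_x$, $\ell_0=0$ and $\rho\,\mathrm C^u\ge2M_*+\ell_u$. In regime (3) we have $\ell_1=0$, $\ell_0=2(\mathrm C^L+\mathrm C^F)$ and $\rho\,\mathrm C^u=(2-\sqrt e/2)M_*+\ell_u$. So $\mathrm C^u>U_*$ unless $M_*=0$, and in that case $\mathcal M\equiv0$.

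The table uses only the first entries of the minima defining $\Lambda_0$ and $\Lambda_1$.

| Regime | (2.5) holds with | Upper bound on $K(\mathrm C^u)$ | The hypothesis of [1] gives |
|---|---|---|---|
| (1) | $\theta_1=\mathrm C^F_{x\mu}$ | $\mathrm C^F_{x\mu}/(c^2\lambda^2)$ | $K<\rho$ |
| (2) | $\theta_2=2\mathrm C^F_\mu$ | $4\mathrm C^F_\mu/(\sqrt\pi\,\sigma_0c^2\lambda^{3/2})$ | $K\le\rho$ |
| (3) | $\theta_3=2\mathrm C^F_{\mu,\rm TV}$ | $8\mathrm C^F_{\mu,\rm TV}/(\pi\sigma_0^2c^2\lambda)$ | $K<8\rho/(7\sqrt e)<\rho$ |

In regime (2), take instead any $U\in(U_*,\mathrm C^u)$. The constant
$$c_U=\tfrac12\exp\Big(-\frac1{2\sigma_0^2}\int_0^\infty(2U-s\kappa(s))^+ds\Big)$$
is strictly decreasing in $U$, because $s\kappa(s)\to0$ as $s\to0$. So $K(U)<\rho$. ∎

**Remark.** Section 5 tests (DM) only on the feedback of the solution at hand. Lemmas 3.1–3.3 use the bound $|u|\le U$ only through the profile $\kappa_U$. When Lipschitz bounds on the optimal feedbacks give a better profile, as in [1, Theorem 3], that profile may therefore be used in Theorem 2.

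## 7. Proof of Theorem 3

In the gradient case $\bar u=-\nabla\bar\varphi/\rho$ and $\bar\mu\propto e^{-(V+\bar\varphi/\rho)/\varepsilon}$. For bounded $\chi$ write $\mu_\chi=e^\chi\bar\mu/\langle e^\chi,\bar\mu\rangle$. If $\chi\in C_c^\infty$, then $\mu_\chi$ is the invariant law of the feedback $\bar u+\varepsilon\nabla\chi$.

**Part (a).** Let $u$ be any feedback, $v=u-\bar u$ and $\nu_t=\bar\mu P^u_{0,t}$. It suffices to prove
$$
\varepsilon^2\int_0^S\mathcal J(\nu_t)\,dt\le\int_0^S\langle|v_t|^2,\nu_t+\bar\mu\rangle\,dt. \tag{7.1}
$$
Since $v$ is bounded, J.-L. Lions' theorem on parabolic variational problems gives $h\in L^2(0,S;H^1(\bar\mu))\cap C([0,S];L^2(\bar\mu))$ with $h_0=1$ and
$$
\frac d{dt}\int h\zeta\,d\bar\mu=-\int(\varepsilon\nabla h-hv)\cdot\nabla\zeta\,d\bar\mu\qquad\text{for }\zeta\in H^1(\bar\mu).
$$
Testing with $h^-$ and with $1$ shows that $h_t\bar\mu$ is a probability measure. It solves the Fokker–Planck equation for $\mathcal L^u$, and the drift is integrable because $b\in L^2(\bar\mu)$. By the superposition principle [20], such a solution is the flow of marginals of a solution of the martingale problem. Weak uniqueness gives $h_t\bar\mu=\nu_t$.

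Let $\Psi''(z)=\min\{n,(1+z)/z^2\}$ for $z\ge0$. This function is bounded, so the chain rule applies. With Jensen's inequality it gives
$$
0\le\int\Psi(h_S)\,d\bar\mu-\Psi(1)=-\int_0^S\!\!\int\Psi''(h)\big(\varepsilon|\nabla h|^2-hv\cdot\nabla h\big)\,d\bar\mu\,dt .
$$
By the Cauchy–Schwarz inequality,
$$
\varepsilon^2\int_0^S\!\!\int\Psi''(h)|\nabla h|^2\,d\bar\mu\,dt\le\int_0^S\!\!\int\Psi''(h)h^2|v|^2\,d\bar\mu\,dt\le\int_0^S\!\!\int(1+h)|v|^2\,d\bar\mu\,dt .
$$
Letting $n\to\infty$ proves (7.1).

**Part (b).** If $\theta<\theta_Q$, part (a) applies.

Let $\theta>\theta_Q$, and choose $\mu=h\bar\mu$ with $\frac{\rho\varepsilon^2}2\mathcal J(\mu)<\theta Q(\mu)$. We may assume $\mu=\mu_\chi$ with $\chi\in C_c^\infty$. To see this, first truncate $\log h$ at levels $\pm n$. Then approximate the truncation in $H^1(\bar\mu)$ by uniformly bounded $C_c^\infty$ functions. In both steps $\mathcal J$ converges. The densities converge in $L^2(\bar\mu)$, so the measures converge in $\mathsf D$. Note that $\mu_\chi\ne\bar\mu$, since $Q(\mu_\chi)>0$.

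Define the compactly supported Lipschitz function
$$
f^*=\rho\varepsilon\,\mathcal L^{\bar u}\chi+\tfrac{\rho\varepsilon^2}2|\nabla\chi|^2 .
$$
Substitution shows that $\bar\varphi-\rho\varepsilon\chi$ solves (4.2) with cost $\bar F+f^*$ and constant $\bar\eta$. Its feedback is $\bar u+\varepsilon\nabla\chi$, whose invariant law is $\mu_\chi$.

Integration by parts gives $\langle\mathcal L^{\bar u}\chi,\bar\mu\rangle=0$ and $\langle\mathcal L^{\bar u}\chi,\mu_\chi\rangle=-\varepsilon\langle|\nabla\chi|^2,\mu_\chi\rangle$. Hence
$$
\langle f^*,\mu_\chi-\bar\mu\rangle=-\tfrac{\rho\varepsilon^2}2\mathcal J(\mu_\chi)>-\theta Q(\mu_\chi).
$$
By continuity, there is $\delta\in(0,\mathsf D(\mu_\chi,\bar\mu))$ such that $\langle f^*,\nu-\bar\mu\rangle\ge-\theta Q(\nu)$ whenever $\mathsf D(\nu,\mu_\chi)\le\delta$. Set
$$
F(\nu,x)=\bar F(x)+\big(1-\mathsf D(\nu,\mu_\chi)/\delta\big)^+f^*(x).
$$
This coupling satisfies (H3), (H4) and $\mathcal M\ge-\theta Q$. Both $\bar\mu$ and $\mu_\chi$ are laws of ergodic solutions.

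**Part (c)** uses the following lemma, which also serves in the examples.

**Lemma 7.1.** Let $f$ be Lipschitz, put $m(\mu)=\langle f,\mu-\bar\mu\rangle$, and let $\Pi_R$ be the projection onto $[-R,R]$. Suppose some $\chi\in C_c^\infty$ satisfies
$$
0<m_*:=m(\mu_\chi)\le R,\qquad \theta m_*^2>\rho\varepsilon^2\langle|\nabla\chi|^2,\mu_\chi\rangle .
$$
Then the coupling $F(\mu)=\bar F-\theta\,\Pi_R(m(\mu))f$ has, besides $\bar\mu$, an ergodic law $\mu$ with $m(\mu)>0$.

*Proof.* For $s\in\mathbb R$, solve (4.2) with cost $\bar F-\theta sf$. Let $\eta_s$, $u_s$ and $\mu^s$ be the resulting constant, feedback and invariant law. For any stationary feedback $u$, Itô's formula gives
$$
\big\langle\tfrac\rho2|u|^2+\bar F-\theta sf,\ \mu^u\big\rangle=-\eta_s+\tfrac\rho2\langle|u-u_s|^2,\mu^u\rangle .
$$
Using this identity at $s$ and at $0$, we see that $u_s$ attains the minimum in
$$
E(s)=\min_u\big\{\tfrac\rho2\langle|u-\bar u|^2,\mu^u\rangle-\theta s\,m(\mu^u)\big\}.
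$$
So $E$ is concave, $E(0)=0$, and $-\theta m(\mu^s)$ is a supergradient at $s$. Thus $s\mapsto m(\mu^s)$ is nondecreasing, and $E(s)=-\theta\int_0^sm(\mu^r)\,dr$.

Testing with $u=\bar u+\varepsilon\nabla\chi$ gives $E(m_*)<-\theta m_*^2/2$. Hence $m(\mu^{s_0})>s_0$ for some $s_0\in(0,m_*]$. The nondecreasing map $s\mapsto\Pi_R(m(\mu^s))$ sends $[s_0,R]$ into itself, so it has a fixed point $s$. Then $\mu^s$ is the required law. ∎

Now let $Q=W_1(\cdot,\bar\mu)^2$ and $\theta>2\theta_Q$. By the approximation in part (b), some $\chi\in C_c^\infty$ satisfies
$$\theta W_1(\mu_\chi,\bar\mu)^2>\rho\varepsilon^2\mathcal J(\mu_\chi)\ge\rho\varepsilon^2\langle|\nabla\chi|^2,\mu_\chi\rangle.$$
Apply Lemma 7.1 with $R=W_1(\mu_\chi,\bar\mu)$ and a $1$-Lipschitz Kantorovich potential $f$. The resulting coupling satisfies $\|F(\mu)-F(\nu)\|_{\rm Lip}\le\theta W_1(\mu,\nu)$. ∎

## 8. The two examples

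**Proof of Corollary 4.** Assumption (H1) holds with $\sigma_0^2=2\varepsilon$, $\bar\sigma=0$ and the nondecreasing profile $\kappa(r)=r^2/4-1$. The function $-\int_0^sz\kappa(z)\,dz=s^2/2-s^4/16$ has maximum $1$, attained at $s=2$.

*Lower bound.* By (2.3), $\Gamma\le e^{(1/4+o(1))/\varepsilon}$. Fix $\delta>0$ and let $\theta\le e^{-(1/4+\delta)/\varepsilon}$. For small $\varepsilon$ we have $U_*=\theta\Gamma<\varepsilon$, so we may take $U=\varepsilon$. Then
$$
c_U=e^{-(1/4+o(1))/\varepsilon},\qquad R_1\le3,\qquad \Sigma_U=O(1).
$$
Since $2c_U\le\phi\le1$, we have $\lambda_U\ge4c_U\sigma_0^2/R_1^2$. Therefore
$$\Lambda_1(U)^2\le4\Sigma_Ut_U/\sigma_0^2\le e^{(1/4+o(1))/\varepsilon}.$$
So $K(U)=\theta\Lambda_1(U)^2\to0$, and Theorem 2(i) applies.

*Upper bound.* Apply Lemma 7.1 with $\bar F=0$, $\bar\mu\propto e^{-V/\varepsilon}$, $f(x)=x$ and $R=1$. Fix $\delta\in(0,1)$ and $\chi\in C_c^\infty((0,3))$ equal to $1$ on $[\delta,2]$. By Laplace's method,
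$$
m_*\to\frac{e-1}{e+1}\in(0,1),\qquad \langle|\chi'|^2,\mu_\chi\rangle\le e^{-(V(\delta)+o(1))/\varepsilon}.
$$
Hence $\limsup\varepsilon\log\theta^*\le-V(\delta)$. Now let $\delta\to0$.

*The condition of [1].* There one must take $\sigma_0^2\le\varepsilon$. The definitions and Laplace's method give $c_0,\lambda_0\le\exp(-(1+o(1))/(2\sigma_0^2))$. By monotonicity in $U$, condition (1.2) forces $\theta\le e^{-(2+o(1))/\varepsilon}$. ∎

**Proof of Corollary 5.** We first check Lemma 3.1 on the circle, with $\sigma_0^2=2\varepsilon$. Drive $X'$ by $-B^1$ until it meets $X$. By Tanaka's formula, the geodesic distance $r\in[0,\pi]$ satisfies $dr\le2U\,dt+dN$, with $d\langle N\rangle=4\sigma_0^2dt$.

Take $A=(U+1)/\sigma_0^2$ and $f_U(r)=(1-e^{-Ar})/A$. Then (2.2) holds on $[0,\pi]$ with $\kappa=0$, $c_U=e^{-A\pi}$ and $\lambda_U=2c_U/\pi$. So Lemma 3.1 holds. The proofs of Theorem 1, Theorem 3(a) and Lemma 7.1 then apply unchanged; they need only the first bound in Lemma 3.3.

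The uniform law $\bar\mu$, with $\bar\varphi=0$, is an ergodic solution. We have $\mathcal M(\mu)=-\theta|z|^2$, where $z=\int e^{ix}d\mu$. By Theorem 3(a), the first claim follows from
$$
\mathcal J(\mu)\ge4|z|^2. \tag{8.1}
$$
Suppose $\mathcal J(\mu)<\infty$. Then $h$ is continuous and positive, and $\mathcal J=\int h'^2/h+\int h'^2/h^2$, with integrals taken against $\bar\mu$. We bound each term below by $2|z|^2$.

Let $g_k$ be the Fourier coefficients of $\sqrt h$. Since $\sum_k|g_k|^2=1$,
$$
|z|=2\Big|\sum_{k\ge1}g_kg_{1-k}\Big|\le2\Big(\sum_{k\ge1}|g_k|^2\Big)^{1/2}.
$$
Hence $\int h'^2/h=8\sum_{k\ge1}k^2|g_k|^2\ge2|z|^2$.

Next let $\chi=\log h$. The Lebedev–Milin inequality [22] states that $\log\int e^\chi-\int\chi\le\sum_{k\ge1}k|\hat\chi_k|^2$. It gives $-\int\chi\le\frac12\int\chi'^2$. Since $|z|<1$, we have $\int\log|1-\bar ze^{ix}|^2=0$. Jensen's inequality, as in Szegő's theorem, then gives
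$$
e^{\int\chi}\le\int|1-\bar ze^{ix}|^2h=1-|z|^2 .
$$
So $\int h'^2/h^2\ge-2\int\chi\ge2|z|^2$. This proves (8.1).

If $\theta>2\rho\varepsilon^2$, apply Lemma 7.1 with $f=\cos$, $R=1$ and $\chi=s\cos$ for small $s>0$. Its hypothesis holds because $m_*\sim s/2$ and $\langle\chi'^2,\mu_\chi\rangle\sim s^2/2$. The resulting law is even, by uniqueness for (4.2). It is therefore a non-uniform ergodic law of the Kuramoto game. This bifurcation is the undiscounted analogue of the one in [12]. ∎

## 9. Proof of Corollary 6

We use the interior Schauder estimate that requires regularity only in space [21]. Let $Q_r=[t_0,t_0+r^2]\times\bar B_r$ with $r\le1$. Suppose $\psi\in C^{1,2}(Q_r)$ solves $\partial_s\psi+\frac12\tilde a:\nabla^2\psi=-\tilde R$, where $\tilde a$ is continuous, bounded, uniformly elliptic and uniformly Lipschitz in space. Then
$$
|\nabla^2\psi(t_0,0)|\le C\Big(r^{-2}\operatorname*{osc}_{Q_r}\psi+\sup_{Q_r}|\tilde R|+r\sup_s\|\tilde R_s\|_{{\rm Lip}(B_r)}\Big). \tag{9.1}
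$$

**Claim.** Let $\psi\in C^{1,2}([t,t+1]\times\mathbb R^d)$ solve $(\partial_s+\mathcal L^0)\psi+R=0$. Suppose
$$
|\nabla\psi|\le N,\qquad |R_s(x)-R_s(y)|\le K_1\big(N|x-y|+|\nabla\psi_s(x)-\nabla\psi_s(y)|\big).
$$
Then $\|\nabla^2\psi_t\|_\infty\le CN$, where $C$ depends only on $K_1$, $a$ and $\|b\|_{\rm Lip}$.

*Proof.* Fix $(t_0,x_0)$ and $r$ with $[t_0,t_0+r^2]\subset[t,t+1]$. Let $\dot\xi=b(\xi)$ with $\xi_{t_0}=x_0$. The function
$$\tilde\psi(s,z)=\psi_s(\xi_s+z)+\int_{t_0}^sR_q(\xi_q)\,dq$$
solves the equation above (9.1), with $\tilde a=a(\xi_s+z)$ and
$$
\tilde R=(b(\xi_s+z)-b(\xi_s))\cdot\nabla\tilde\psi+R_s(\xi_s+z)-R_s(\xi_s).
$$
We have $|\tilde R|\le CN(1+|z|)$. Itô's formula along the driftless diffusion with matrix $\tilde a$ therefore gives $\operatorname{osc}_{Q_r}\tilde\psi\le CNr$. On $Q_r$, the spatial Lipschitz constant of $\tilde R$ is at most $C(N+\max_{Q_r}|\nabla^2\tilde\psi|)$. So (9.1) gives
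$$
|\nabla^2\psi(t_0,x_0)|\le CN/r+Cr\max_{Q_r}|\nabla^2\tilde\psi| .
$$
Start at $(t,x)$, and apply this repeatedly at the point where the maximum is attained, with radii $r_j=2^{-j}$, $j\ge1$. The points stay in a compact subset of $[t,t+1]\times\mathbb R^d$, on which $\nabla^2\psi$ is bounded. Hence
$$
|\nabla^2\psi(t,x)|\le CN\sum_{j\ge1}r_j^{-1}\prod_{i<j}(Cr_i),
$$
and the series converges. ∎

Apply the claim first to $\varphi$, with $R=\min_u\{L(x,u)+F(\mu_s,x)+u\cdot\nabla\varphi\}$. Its hypothesis holds because $\ell_0=0$ and the minimizers are bounded by $U$. This bounds $\nabla^2\varphi_s$ uniformly for $0<s\le T-\tau-1$. The same argument bounds $\nabla^2\bar\varphi$.

Under the assumptions of the corollary, $w$ is Lipschitz in $(x,p)$. So the field $\tilde u$ in (4.1) is uniformly Lipschitz in $x$. Now apply the claim to $\gamma_s=\varphi_s-\bar\varphi-\bar\eta s$, with
$$
R=\tilde u\cdot\nabla\gamma+F(\mu_s)-F(\bar\mu),\qquad N=\sup_{s\in[t,t+1]}\big(\|\gamma_s\|_{\rm Lip}+W_1(\mu_s,\bar\mu)\big).
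$$
Theorem 1(b) bounds $N$ by a constant times the right side of (2.4). ∎
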